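\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Swan}{Swan}

\begin{document}

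\title[Frobenius angles and Weil's bound]{Independent Frobenius angles
  and the sharpness of Weil's bound in growing genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11G20, 11L40, 11T23, 14G15}

\keywords{Curves over finite fields, Weil bound, character sums,
  hyperelliptic curves, monodromy group, Sato--Tate equidistribution}

\begin{abstract}
  We prove that for every prime power $q$ and every $g\geq 2$ there is
  a hyperelliptic curve of genus $g$ over $\Fq$ with at least
  $q+1+2g\sqrt q\,(1-8(4/q)^{1/(3g)})$ rational points. Hence Weil's
  bound, for curves and for quadratic character sums, is
  asymptotically attained whenever $g=o(\log q)$, which is the full
  range suggested by the random matrix model. We also find large
  character sums in higher degree. The proofs rest on a one-parameter
  family of curves whose $g$ Frobenius angles behave like independent
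  Sato--Tate variables, with an error term that is uniform in $g$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N_q(g)$ be the largest number of rational points on a smooth,
projective, geometrically connected curve of genus $g$ over $\Fq$. A
basic problem about curves over finite fields is to decide how close
Weil's bound
\begin{equation}\label{eq-weil}
N_q(g)\leq q+1+2g\sqrt q
\end{equation}
is to the truth (see Serre's book~\cite{Se}). For hyperelliptic curves
over a prime field, this is the old question of how large a sum of
Legendre symbols of a squarefree polynomial can be. Many optimal
curves are known when $q$ is a square, but these constructions are not
available over prime fields.

For $g\leq 2$ the defect in~\eqref{eq-weil} is bounded~\cite{Wa,Se},
and for $g=3$ one can come within a bounded distance of the upper or
of the lower Weil bound~\cite{La}. For arbitrary fixed $g$, the
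equidistribution theorem of Katz and Sarnak~\cite{KS} implies that
$N_q(g)=q+(2g-o(1))\sqrt q$ as $q\to\infty$. This was pointed out by
Bergstr\"om, Howe, Lorenzo Garc\'ia and Ritzenthaler~\cite{BHLR}, who
then looked for explicit inequalities and obtained
$N_q(g)\geq q+1+4\sqrt q-32$ for all $q$ and all $g\geq 2$. The
equidistribution argument can be made effective, but it takes place in
a group of dimension $2g^2+g$, and so it only reaches genera
$g=o(\sqrt{\log q})$ (see Section~\ref{ssec-remarks}).

We will give an explicit form of the asymptotic formula which holds
for all $q$ and $g$, and which stays meaningful until $g$ has the size
of $\log q$.

\begin{theorem}[Sharpness of Weil's bound]\label{th-main}
  Let $q$ be a prime power and let $g\geq 2$. There is a hyperelliptic
  curve $C$ of genus $g$ over $\Fq$ such that
\[
|C(\Fq)|\geq q+1+2g\sqrt q\,
\Bigl(1-8\Bigl(\frac4q\Bigr)^{1/(3g)}\Bigr).
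\]
  If $q$ is odd, $C$ can be given by an equation $z^2=F(x)$ with $F$
  squarefree of degree $2g+1$.
\end{theorem}

Thus, for $0<\eps<1$, we have
\[
N_q(g)\geq q+1+(1-\eps)\,2g\sqrt q\qquad\text{whenever}\qquad
2\leq g\leq \frac{\log(q/4)}{3\log(8/\eps)},
\]
and for fixed $g$ the defect is $O(q^{1/2-1/(3g)})$. The range
$g\ll_\eps\log q$ and the order $1/g$ of the saving in the exponent
are both what the random matrix model predicts.

The method gives three further results: (1) all the Frobenius angles
can be prescribed approximately, and not only the trace; (2) when $g$
is larger than $\log q$, we still obtain unusually many points; (3)
the number of points in the family that we use obeys a Gaussian law.
All of them come from one independence statement.

To formulate it, we write the eigenvalues of Frobenius of a curve $C$
of genus $g$ over $\Fq$ as $\sqrt q\,e^{\pm i\theta_1},\dots,\sqrt
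q\,e^{\pm i\theta_g}$, with \emph{Frobenius angles}
$\theta_j\in[0,\pi]$, so that
\begin{equation}\label{eq-angles}
|C(\Fq)|=q+1-2\sqrt q\,(\cos\theta_1+\cdots+\cos\theta_g).
\end{equation}
For $n\geq0$, let $s_n(\theta)=\sin((n+1)\theta)/\sin\theta$ be the
character of the irreducible representation of $\SU_2$ of dimension
$n+1$. In Section~\ref{sec-indep} we prove:

\begin{theorem}\label{th-indep}
  Let $q$ be a prime power and let $g\geq 2$ satisfy $2g+1\leq 2\sqrt
  q$. There exist a set $B\subset\Fq$ with $|B|\geq q-3$ and, for each
  $b\in B$, a hyperelliptic curve $C_b$ of genus $g$ over $\Fq$ with a
  numbering $\theta_1(b),\dots,\theta_g(b)$ of its Frobenius angles,
  such that
\begin{equation}\label{eq-indep}
\Bigl|\sum_{b\in B}s_{n_1}(\theta_1(b))\cdots s_{n_g}(\theta_g(b))\Bigr|
\leq 2\sqrt q\,(n_1+1)\cdots(n_g+1)
\end{equation}
  for all integers $n_1,\dots,n_g\geq0$ which are not all zero. If $q$
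  is odd, each $C_b$ has an equation $z^2=F_b(x)$ with $F_b$
  squarefree of degree $2g+1$.
\end{theorem}

\begin{remark}
  For odd $q$, the $C_b$ are the curves with real multiplication that
  Mestre~\cite{Me} attached to a cyclic isogeny of elliptic curves.
  The rank $2$ local systems in their cohomology are middle
  convolutions of dihedral local systems, and over $\mathbb{C}$ they
  have been studied by Lam and Litt~\cite{LL}. Our contribution is the
  uniform estimate~\eqref{eq-indep} over every finite field, including
  a variant of the family in characteristic $2$, and its applications.
\end{remark}

The following consequence contains Theorem~\ref{th-main}: it suffices
to take all the $\alpha_j$ equal to $\pi$ and to use $\cos\delta\geq
1-\delta^2/2$ in~\eqref{eq-angles}.

\begin{corollary}[Prescribed angles]\label{cor-angles}
  Let $q$ be a prime power, let $g\geq2$ and let
  $\alpha_1,\dots,\alpha_g\in[0,\pi]$. There is a hyperelliptic curve
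  of genus $g$ over $\Fq$, with an equation of degree $2g+1$ if $q$ is
  odd, whose Frobenius angles can be numbered so that
\[
|\theta_j-\alpha_j|\leq 4\Bigl(\frac4q\Bigr)^{1/(6g)}
\qquad(1\leq j\leq g).
\]
\end{corollary}

We next let the genus grow faster. Lower bounds of order $\sqrt{dq}$
for the largest character sum of degree $d$ are classical; they come
from the method of moments or from bounds for codes (Knizhnerman and
Sokolinskii~\cite{KnS}, Levenshtein~\cite{Le}). In
Section~\ref{sec-large} we prove:

\begin{theorem}\label{th-large}
  Let $q$ be a prime power, let $g\geq2$, and let $r$ be an integer
  such that
\begin{equation}\label{eq-r}
1\leq r\leq g,\qquad \Bigl(\frac{30g}{r}\Bigr)^r\leq\frac{\sqrt q}{8}.
\end{equation}
  Then one of the curves $C_b$, or its quadratic twist, has at least
  $q+1+\frac14\sqrt{rgq}$ points over $\Fq$.
\end{theorem}

After optimizing $r$, this gains an unbounded factor over the
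classical order of magnitude whenever $g\to\infty$ and $g=q^{o(1)}$.

\begin{corollary}[Large character sums]\label{cor-large}
  Let $2\leq g\leq\sqrt q/240$, and put
\[
\Lambda(g,q)=
\begin{cases}
g&\text{if } g\leq\log q,\\[1ex]
\displaystyle\Bigl(\frac{g\log q}{\log(2g/\log q)}\Bigr)^{1/2}
&\text{if } g>\log q.
\end{cases}
\]
  Some hyperelliptic curve of genus $g$ over $\Fq$ has at least
  $q+1+\frac1{60}\Lambda(g,q)\sqrt q$ points. If $q$ is odd and $\eta$
  is the quadratic character of $\Fq$, there is a squarefree
  $F\in\Fq[x]$ of degree $2g+1$ with
\[
\sum_{x\in\Fq}\eta(F(x))\geq\frac1{60}\Lambda(g,q)\sqrt q.
\]
\end{corollary}

These large values reflect the fact that the variance of
$|C_b(\Fq)|$ is about $gq$, whereas it is about $q$ in the family of
all hyperelliptic curves.

\begin{corollary}[Central limit theorem]\label{cor-clt}
  Let $g$ and $q$ tend to infinity with $\log g=o(\log q)$. For $b$
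  uniformly distributed in $B$, the random variables
  $(|C_b(\Fq)|-q-1)/\sqrt{gq}$ converge in law to a standard Gaussian.
\end{corollary}

\begin{remark}
  We prove no new upper bound, so the optimality of the range
  $g\ll\log q$ remains a heuristic statement. We do not decide Serre's
  question of whether the defect is bounded for fixed $g$. For $g>\log
  q$, Corollary~\ref{cor-large} falls short of the random matrix
  prediction $\sqrt{gq\log q}$ by the factor $\sqrt{\log(2g/\log q)}$.
\end{remark}

\subsection{Sketch of the proof}

Suppose that $q$ is odd. We choose an isogeny $E'\to E$ of elliptic
curves over $\Fq$ whose kernel is generated by a rational point of
order $2g+1$. Unlike a root of unity of that order, such a point can
be found without any congruence condition on $q$. The isogeny induces
a rational function $h$ on $x$-coordinates, and $C_b$ is the curve
$z^2=h(x)-b$. Its trace of Frobenius splits into $g$ sums of the shape
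\[
1+\sum_{P\in E(\Fq),\ P\neq O}\chi(P)\eta(x(P)-b),
\]
where $\chi$ runs over the non-trivial characters of the kernel, up to
inversion.

As a function of $b$, each sum is the trace function of a tame sheaf
of rank $2$ on the projective line minus four points. The degenerate
fibres provide unipotent local monodromy, and a second moment
computation shows that the sheaves are irreducible and distinct. The
monodromy group of the family is therefore $\SL_2^g$. Its dimension is
$3g$, which explains the exponent in Theorem~\ref{th-main}. The base
does not become more complicated as $g$ grows, which explains the
uniformity.

The passage from the Goursat--Kolchin--Ribet criterion to sums of
products, and from there to Gaussian moments, is the one used for
Kloosterman sums by Fouvry, Michel, Rivat and S\'ark\"ozy~\cite{FMRS}
and by Fouvry, Ganguly, Kowalski and Michel~\cite[\S3]{FGKM}. For
Corollary~\ref{cor-angles} we use a test function whose character
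expansion has small weighted $\ell^1$-norm, a device developed for the
Chebotarev theorem by Bella\"iche~\cite{Be}.

\subsection{Possible extensions}

We keep the elliptic curve fixed. Square-root cancellation in the
two-parameter family where it also varies would double the exponent
$1/(3g)$. One could also replace $\eta$ by a character of higher
order, which leads to sheaves of rank $3$ and to superelliptic curves.
We have carried out neither extension.

\subsection{Notations}

We write $p$ for the characteristic of $\Fq$, and $k$ for a finite
extension of $\Fq$, with $Q$ elements. If $p$ is odd, $\eta$ is the
quadratic character of $k$, with $\eta(0)=0$. If $p=2$, we put
$\psi(u)=(-1)^{\mathrm{Tr}_{k/\mathbb{F}_2}(u)}$. We fix a prime
$\ell\neq p$ and an isomorphism $\Ql\simeq\mathbb{C}$, to which
weights refer. Cohomology is always taken over $\overline{\mathbb
F}_q$. The Kummer and Artin--Schreier sheaves attached to a function
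$\phi$ are denoted $\sL_{\eta(\phi)}$ and $\sL_{\psi(\phi)}$.

\section{Preliminaries}

In this section we construct the curves and count their points. Here
and in the proof of Theorem~\ref{th-indep}, we put $m=2g+1$ and assume
that $m\leq2\sqrt q$.

\begin{lemma}\label{lm-curve}
  There is an ordinary elliptic curve $E'$ over $\Fq$ with a rational
  point of order $m$.
\end{lemma}

\begin{proof}
  The interval $[-2\sqrt q,2\sqrt q]$ has length at least $2m$, so it
  contains two consecutive terms of the progression $q+1$ modulo $m$.
  If $p\mid m$, both are $1$ modulo $p$. If $p\nmid m$, at most one is
  divisible by $p$. So we find $t\equiv q+1\pmod m$ with
  $|t|\leq2\sqrt q$ and $p\nmid t$. By the theorems of
  Waterhouse~\cite{Wa} and R\"uck~\cite{Ru}, the last two conditions
  ensure that the cyclic group of order $q+1-t$ is the group of
  rational points of an ordinary elliptic curve over $\Fq$.
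\end{proof}

Let $K\subset E'(\Fq)$ be the subgroup generated by this point, and
let $\varphi:E'\to E=E'/K$ be the quotient. This is a Galois \'etale
covering with group $K$, even if $p\mid m$. We choose an equation of
$E$ of the form
\[
y^2=f(x)\quad(p\text{ odd, $f$ a monic cubic}),\qquad
y^2+xy=x^3+a_2x^2+a_6\quad(p=2).
\]
In terms of the local parameter $\tau=x/y$ at the origin $O$, we have
\begin{equation}\label{eq-origin}
x=\tau^{-2}(1+O(\tau))\quad(p\text{ odd}),\qquad
x=\tau^{-2}+\tau^{-1}+O(1)\quad(p=2).
\end{equation}

Let $x'$ be the $x$-coordinate of a Weierstrass equation of $E'$. The
function $x\circ\varphi$ is even, and its poles are the points of $K$,
each of order two. Hence
\[
x\circ\varphi=h(x'),\qquad h=\frac{A}{D^2},
\]
where $D\in\Fq[x']$ is monic with the $g$ distinct rational roots
$x'(R)$, $R\in K-\{O\}$, and $A\in\Fq[x']$ has degree $m$ and is prime
to $D$.

For $P\in E(k)$, choose $P'$ with $\varphi(P')=P$. The point
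$\mathrm{Fr}_k(P')-P'\in K$ does not depend on this choice. The
resulting homomorphism $E(k)\to K$ has kernel $\varphi(E'(k))$, which
has index $m$ since $|E(k)|=|E'(k)|$; so it is onto. Through it we
view each character $\chi$ of $K$ as a character of $E(k)$ of the same
order. These characters form the trace function of a lisse rank one
summand $\sL_\chi$ of $\varphi_*\Ql$. As $E'$ is geometrically
connected, $\sL_\chi$ is geometrically non-trivial if $\chi\neq1$.

Let $X$ be a set of representatives of the non-trivial characters of
$K$ modulo inversion. It has $g$ elements. For $\chi\in X$ and $u\in
k$, we define the real number
\[
t_\chi(u)=\sum_{\substack{P\in E(k)\\ x(P)=u}}\chi(P).
\]

\begin{lemma}\label{lm-fibre}
  For $u\in k$, the equation $h(x')=u$ has $1+\sum_{\chi\in
  X}t_\chi(u)$ solutions in $k$.
\end{lemma}

\begin{proof}
  Let $\pm P$ be the points of $E$ above $u$. Assume first that
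  $P\neq-P$, so that $x'$ maps $\varphi^{-1}(P)$ bijectively to
  $h^{-1}(u)$. If $P\in E(k)$, the solutions in $k$ correspond to the
  rational points of $\varphi^{-1}(P)$. Their number is the sum of
  $\chi(P)$ over all characters of $K$, as required. If
  $\mathrm{Fr}_k(P)=-P$, all the $t_\chi(u)$ vanish. Fix
  $P'\in\varphi^{-1}(P)$. For $R\in K$, the value $x'(P'+R)$ lies in
  $k$ exactly when $2R=-P'-\mathrm{Fr}_k(P')$. The right side is in
  $K$ and $m$ is odd, so there is one solution.

  Finally assume that $2P=O$. Then $P$ is rational, and so is the
  unique point $P'$ of order $2$ above it. We get $t_\chi(u)=1$ for
  all $\chi$, while $h^{-1}(u)$ consists of the $g+1$ rational values
  $x'(P'+R)$.
\end{proof}

We now define an open set $U\subset\Aa^1_{\Fq}$, a smooth projective
curve $C_b$ for $b\in U(k)$, and sums $T_\chi(b)$ for $b\in k$. If $p$
is odd, we put
\[
U=\Aa^1-\{f=0\},\qquad C_b:\ z^2=A(x')-bD(x')^2,\qquad
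T_\chi(b)=1+\sum_{u\in k}t_\chi(u)\eta(u-b).
\]
If $p=2$, we put
\[
U=\Aa^1-\{0,1\},\qquad C_b:\ z^2+z=b\,h(x'),\qquad
T_\chi(b)=\sum_{u\in k}t_\chi(u)\psi(bu).
\]
The set $B$ of Theorem~\ref{th-indep} is $U(\Fq)$.

\begin{proposition}\label{pr-count}
  For $b\in U(k)$, the curve $C_b$ has genus $g$, and
\[
|C_b(k)|=Q+1+\sum_{\chi\in X}T_\chi(b).
\]
\end{proposition}

\begin{proof}
  For $R\in K-\{O\}$, both $x'$ and $\varphi$ are \'etale at the
  rational point $R$. The completed local field of the $x'$-line at
  $x'(R)$ is thereby identified with that of $E$ at $O$, and $h$
  corresponds to $x$.

  Let $p$ be odd. Since $f(b)\neq0$, the set $h^{-1}(b)$ has $m$
  geometric points. So $A-bD^2$ is squarefree of degree $m$, and the
  genus is $g$. By~\eqref{eq-origin}, the value of $A$ at each root of
  $D$ is a non-zero square. Lemma~\ref{lm-fibre} now gives
\[
|C_b(k)|-Q-1=\sum_{x'\in k}\eta\bigl(A(x')-bD(x')^2\bigr)
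=g+\sum_{u\in k}\eta(u-b)\Bigl(1+\sum_{\chi\in X}t_\chi(u)\Bigr)
=\sum_{\chi\in X}T_\chi(b).
\]

  Let $p=2$. By~\eqref{eq-origin}, modulo functions of the form
  $w^2+w$, we have
\begin{equation}\label{eq-as}
bx\equiv(b+\sqrt b)\,\tau^{-1}+O(1)
\end{equation}
  near $O$. For $b\neq0,1$, the double covering $C_b\to\Pp^1$
  therefore has Swan conductor $1$ at the $g$ roots of $D$. The same
  holds at infinity, where $h$ has a simple pole. The Hurwitz formula
  shows that the genus is $g$. There is one rational point above each
  of these $g+1$ poles, so
\[
|C_b(k)|=(g+1)+(Q-g)+\sum_{u\in k}\psi(bu)
\Bigl(1+\sum_{\chi\in X}t_\chi(u)\Bigr)=Q+1+\sum_{\chi\in X}T_\chi(b).
\qedhere
\]
\end{proof}

\begin{lemma}\label{lm-orth}
  For $\chi,\chi'\in X$, we have
\[
\sum_{b\in U(k)}T_\chi(b)T_{\chi'}(b)=\delta_{\chi,\chi'}\,Q^2+O(Q^{3/2}).
\]
\end{lemma}

\begin{proof}
  We have $\sum_ut_\chi(u)=-1$. Since $\chi\chi'\neq1$, we also have
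\[
\sum_{u\in k}t_\chi(u)t_{\chi'}(u)
=\sum_{P\in E(k)}\chi(P)\bigl(\chi'(P)+\chi'(-P)\bigr)+O(1)
=\delta_{\chi,\chi'}\,Q+O(Q^{1/2}).
\]
  The formula with $b$ ranging over all of $k$ follows from the
  Plancherel formula if $p=2$. If $p$ is odd, it follows from the
  relations
\[
\sum_{b\in k}\eta(u-b)=0,\qquad
\sum_{b\in k}\eta(u-b)\eta(u'-b)=\delta_{u,u'}\,Q-1.
\]
  It remains to remove at most three values of $b$. For each of them,
  $T_\chi(b)$ is, up to $O(1)$, the sum over $E(k)$ of the trace
  function of $\sL_\chi$ twisted by a sheaf of order at most $2$. This
  twist is geometrically non-trivial because its square is. Hence
  $T_\chi(b)=O(Q^{1/2})$ by Weil's theorem.
\end{proof}

\section{Proof of Theorem~\ref{th-indep}}\label{sec-indep}

\subsection{First step}

We interpret the sums $T_\chi$ as traces of Frobenius. The facts that
we need are collected in the next proposition, whose proof occupies
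Sections~\ref{ssec-odd} and~\ref{ssec-even}.

\begin{proposition}\label{pr-sheaf}
  For each $\chi\in X$ there is a lisse sheaf $\sF_\chi$ of rank $2$
  on $U$, pure of weight $1$, with the following properties.

  \emph{(1)} For every $k$, its trace at $b\in U(k)$ is $-T_\chi(b)$.

  \emph{(2)} At each geometric point of $\Aa^1-U$, the inertia group
  acts unipotently and non-trivially.

  \emph{(3)} If $p$ is odd, the inertia group at infinity acts by the
  quadratic character tensored with a unipotent representation. If
  $p=2$, then $\Swan_\infty(\sF_\chi)=1$.
\end{proposition}

We will repeatedly use the Grothendieck--Ogg--Shafarevich formula:
for a lisse sheaf $\sV$ on a smooth curve $Y$, we have
\begin{equation}\label{eq-gos}
\sum_i(-1)^i\dim H^i_c(Y,\sV)=e(Y)\,\mathrm{rank}(\sV)-\sum_{y}\Swan_y(\sV),
\end{equation}
where $e(Y)$ is the Euler characteristic of $Y$ and $y$ runs over its
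points at infinity. We also use the following results of
Deligne~\cite[3.4.1, 3.3.1, 3.2.3]{De}. If $\sV$ is pure of weight
$w$, then it is geometrically semisimple, $H^i_c(Y,\sV)$ has weights
$\leq w+i$, and the $H^1$ of its middle extension to the complete
curve is pure of weight $w+1$.

\subsection{Study of $\sF_\chi$ in odd characteristic}\label{ssec-odd}

The divisor $Z=\{x=b\}$ of $E\times U$ is finite \'etale of degree $2$
over $U$. By~\eqref{eq-origin}, the sheaf
$\sL_\chi\otimes\sL_{\eta(x-b)}$ extends to a lisse sheaf $\sM$ on
$(E\times U)-Z$, with trace $1$ along $\{O\}\times U$. Let $\pi$ be
the projection to $U$, and put $\sF_\chi=R^1\pi_!\sM$. This sheaf is
lisse because $\sM$ is tamely ramified along $Z$
(see~\cite[4.7.1]{KaSE}).

Each fibre of $\pi$ is a curve of genus $1$ minus two points, and
$\sM$ has non-trivial tame monodromy at both. Hence only $H^1_c$ is
non-zero, and it has dimension $2$ by~\eqref{eq-gos}. It equals the
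$H^1$ of the middle extension, so it is pure of weight $1$. The trace
formula gives (1).

Let $\sH$ be the lisse sheaf on $U$ with stalks $H^1(C_b,\Ql)$. By
Proposition~\ref{pr-count}, it has the same traces as
$\bigoplus_{\chi\in X}\sF_\chi$ over every $k$. Both sheaves are
geometrically semisimple, so they are geometrically isomorphic by the
Chebotarev density theorem. To find the local monodromy of $\sH$, we
use the following theorem~\cite[Exp.~IX]{SGA7}: if a curve of genus
$g$ degenerates to a nodal curve all of whose components are rational,
then inertia acts unipotently on $H^1$, with invariants of dimension
$g$.

Let $e$ be a root of $f$. The function $x\circ\varphi-e$ has $m$
double zeros, and $x'$ is ramified at exactly one of them. Thus
$A-eD^2$ has one simple root and $g$ double roots, and the fibre at
$b=e$ is a rational curve with $g$ nodes. So inertia at $e$ acts
unipotently on each of the $g$ sheaves $\sF_\chi$. Each has at least a
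line of invariants, and the total dimension is $g$, so each has
exactly a line. This proves (2).

Near infinity, $C_b$ is the quadratic twist by $-b$ of the curve
$z^2=D^2-b^{-1}A$. Viewed as a binary form of degree $2g+2$, the right
side specializes at $b=\infty$ to the square of a squarefree form of
degree $g+1$. The special fibre consists of two rational curves
crossing transversally at $g+1$ points, and (3) follows.

\subsection{Study of $\sF_\chi$ in characteristic $2$}\label{ssec-even}

Let $\sG_\chi$ be the direct image of $\sL_\chi$ under
$x:E-\{O\}\to\Aa^1$. It is a middle extension of rank $2$ and weight
$0$, with trace function $t_\chi$. It is geometrically irreducible,
because $[-1]^*\sL_\chi\simeq\sL_{\bar\chi}$ is not geometrically
isomorphic to $\sL_\chi$. We let $\sF_\chi$ be its Fourier transform,
with stalks
\[
H^1_c\bigl(E-\{O\},\sL_\chi\otimes\sL_{\psi(bx)}\bigr).
\]
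By the theory of the $\ell$-adic Fourier transform
(\cite[Ch.~8]{KaGKM}, \cite[\S7.3]{KaESDE}), $\sF_\chi$ is a
geometrically irreducible middle extension on $\Aa^1$, pure of weight
$1$ where it is lisse, with trace function $-T_\chi$, and its own
Fourier transform is geometrically isomorphic to $\sG_\chi$.

By~\eqref{eq-as} and~\eqref{eq-gos}, the stalk at $b$ has dimension
$2$ if $b\neq0,1$, and dimension $1$ otherwise. So $\sF_\chi$ is lisse
of rank $2$ on $U$, and (1) holds.

For $b=0$ or $1$, the sheaf $\sL_\chi\otimes\sL_{\psi(bx)}$ extends to
a lisse, geometrically non-trivial sheaf of rank one on $E$. All its
cohomology groups on $E$ vanish. The stalk of $\sF_\chi$ at $b$ is
therefore the stalk of this extension at $O$, and it has weight $0$.
Now for a pure sheaf of weight $1$, the weights of the inertia
invariants at a point are the numbers $2-n$, where $n$ runs over the
sizes of the unipotent Jordan blocks of the local monodromy
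(\cite[1.8.4]{De}, \cite[7.0.7]{KaGKM}). So there is a block of size
$2$, which is (2).

In particular $\sF_\chi$ is tame at $0$ and $1$. By~\eqref{eq-gos},
its Euler characteristic on $\Aa^1$ is
\[
\bigl(-2-\Swan_\infty(\sF_\chi)\bigr)+1+1=-\Swan_\infty(\sF_\chi).
\]
Only $H^1_c(\Aa^1,\sF_\chi)$ can be non-zero, and by Fourier inversion
it is the stalk of $\sG_\chi$ at $0$. This stalk has dimension $1$,
since $E$ has a single point above $x=0$. Hence (3) holds, and
Proposition~\ref{pr-sheaf} is proved.

\subsection{Study of the global monodromy}

Let $\sF^0_\chi$ be the twist of $\sF_\chi$ of weight $0$, with trace
function $-T_\chi(b)/\sqrt Q$.

\begin{proposition}\label{pr-mono}
  The arithmetic and geometric monodromy groups of
  $\bigoplus_{\chi\in X}\sF^0_\chi$ are both equal to $\SL_2^g$.
\end{proposition}

\begin{proof}
  Let $d$ be the dimension of the space of geometric homomorphisms
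  from $\sF_\chi$ to $\sF_{\chi'}$. By the trace formula and Deligne's
  theorems, there are complex numbers $\beta_1,\dots,\beta_d$ of
  modulus $1$ such that, for $Q=q^n$,
\[
\frac1{Q^2}\sum_{b\in U(k)}T_\chi(b)T_{\chi'}(b)
=\beta_1^n+\cdots+\beta_d^n+O(Q^{-1/2}).
\]
  The modulus of the right side has upper limit $d$ as $n\to\infty$.
  So $d=\delta_{\chi,\chi'}$ by Lemma~\ref{lm-orth}: the sheaves
  $\sF_\chi$ are geometrically irreducible and pairwise
  non-isomorphic.

  An irreducible algebraic subgroup of $\mathrm{GL}_2$ with a
  non-trivial unipotent element contains two distinct one-parameter
  unipotent subgroups, and hence contains $\SL_2$. This applies to the
  geometric monodromy group of $\sF^0_\chi$. Moreover $\sF^0_\chi$ is
  irreducible of weight $0$ with real traces, so it is arithmetically
  self-dual. The pairing is invariant under $\SL_2$, hence
  alternating. Both monodromy groups of $\sF^0_\chi$ are therefore
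  equal to $\SL_2$.

  If $p=2$, it follows that both breaks of $\sF_\chi$ at infinity are
  $1/2$. Indeed, by Proposition~\ref{pr-sheaf}\,(3), the only other
  possibility is that they are $0$ and $1$, and then the determinant
  would be wildly ramified.

  The Goursat--Kolchin--Ribet criterion~\cite[Prop.~1.8.2]{KaESDE}
  says that a direct sum of rank $2$ sheaves with geometric monodromy
  $\SL_2$ has the full product as its geometric monodromy group,
  unless two summands become geometrically isomorphic after a twist of
  rank one. So suppose that $\sF_{\chi'}\simeq\sF_\chi\otimes\sL$
  geometrically, with $\sL$ lisse of rank one on $U$. By
  Proposition~\ref{pr-sheaf}\,(2), $\sL$ is unramified on $\Aa^1$. If
  $p$ is odd, it is unramified at infinity by~(3). If $p=2$, it is a
  subsheaf of $\sF_\chi^\vee\otimes\sF_{\chi'}$, so its break at
  infinity is an integer $\leq1/2$, and it is tame there. In both
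  cases $\sL$ is geometrically trivial, and hence $\chi=\chi'$. The
  geometric monodromy group is thus $\SL_2^g$, and the arithmetic one
  lies between it and $\SL_2^g$.
\end{proof}

We can now conclude. Write $X=\{\chi_1,\dots,\chi_g\}$. For $b\in B$,
the eigenvalues of Frobenius on $\sF^0_{\chi_j}$ have modulus $1$ and
product $1$. We write them $e^{\pm i\theta_j(b)}$ with
$\theta_j(b)\in[0,\pi]$. Since Proposition~\ref{pr-count} holds for
every $k$, the $\theta_j(b)$ are the Frobenius angles of $C_b$.

The summand in~\eqref{eq-indep} is the trace function of
\[
\sV=\Sym^{n_1}\sF^0_{\chi_1}\otimes\cdots\otimes\Sym^{n_g}\sF^0_{\chi_g},
\]
which has weight $0$ and rank $N=\prod_j(n_j+1)$. By
Proposition~\ref{pr-mono}, it is geometrically irreducible and
non-trivial, so $H^0_c(U,\sV)=H^2_c(U,\sV)=0$. If $p$ is odd, $\sV$ is
tame and $e(U)=-2$, so $\dim H^1_c(U,\sV)=2N$. If $p=2$, then
$e(U)=-1$, the sheaf $\sV$ is tame at $0$ and $1$, and its breaks at
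infinity are at most $1/2$, so $\dim H^1_c(U,\sV)\leq 3N/2$. All
eigenvalues of Frobenius on this space have modulus at most $\sqrt q$,
and~\eqref{eq-indep} follows from the trace formula.

\subsection{Further remarks}\label{ssec-remarks}

We compare Theorem~\ref{th-main} with what generic families give.
Nothing in this subsection is used in the proofs.

In a compact group of dimension $n$, a ball of radius $\delta$ has
measure of order $\delta^n$. Deligne's theorem detects it when this
measure exceeds a suitable multiple of $q^{-1/2}$, and the
corresponding relative defect is of order $\delta^2$. For a family
with full symplectic monodromy, as in~\cite{KS}, we have $n=2g^2+g$,
and the relative defect obtained in this way is $q^{-1/(2g^2+g)}$. For
our family $n=3g$.

Suppose, heuristically, that the roughly $q^{3g-3}$ curves of genus
$g$ gave independent Haar-distributed elements of $\USp_{2g}$. The
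smallest relative defect would then be about
$q^{-(6g-6)/(2g^2+g)}$, where the exponent is asymptotic to $-3/g$.
The exponent in Theorem~\ref{th-main} is within a factor $9$ of this
for every $g$. In the same model the trace has Gaussian tails, which
suggests the order $\min(g,\sqrt{g\log q})$ for the largest normalized
trace. Special curves, such as Hermitian curves over fields of square
order, can of course do better than the model.

For odd $q$, the theorems of~\cite{BDPW,MPPRW} on the stable homology
of the hyperelliptic family may offer another route to a saving of
order $1/g$ in the exponent. We do not know of such a deduction in the
literature.

\subsection{Proof of Corollary~\ref{cor-angles}}

Put $\delta=4(4/q)^{1/(6g)}$. If $\delta\geq\pi$, any hyperelliptic
curve of the required shape will do. So assume that $\delta<\pi$. Then
$2\sqrt q>4(4/\pi)^{3g}>4\cdot2^g>2g+1$, and Theorem~\ref{th-indep}
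applies.

For $u\in\SU_2$ with eigenvalues $e^{\pm i\theta}$, where
$0\leq\theta\leq\pi$, write $\theta(u)=\theta$ and
$s_n(u)=s_n(\theta)$. Then $\theta(u)$ is the distance from $u$ to the
identity for the bi-invariant metric of the unit $3$-sphere. The ball
$\Omega=\{u:\theta(u)\leq\delta/2\}$ has Haar measure
\[
v=\frac2\pi\int_0^{\delta/2}\sin^2\theta\,d\theta
=\frac{2\delta^3}{\pi}\int_0^{1/2}t^2
\Bigl(\frac{\sin\delta t}{\delta t}\Bigr)^2dt.
\]
The last integral decreases with $\delta$, and $v=1/2$ when
$\delta=\pi$. Hence $v\geq\delta^3/(2\pi^3)>\delta^3/64$, that is,
\begin{equation}\label{eq-volume}
v^g>\frac2{\sqrt q}.
\end{equation}

Expand $\mathbf 1_\Omega=\sum_n\omega_ns_n$, with $\omega_n$ real. The
continuous function $\Phi=v^{-1}\mathbf 1_\Omega*\mathbf 1_\Omega$ is
supported on $\{\theta(u)\leq\delta\}$, and
\[
\Phi=\sum_{n\geq0}c_ns_n,\qquad c_n=\frac{\omega_n^2}{(n+1)v},\qquad
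c_0=v,\qquad \sum_{n\geq0}(n+1)c_n=1,
\]
the last equality being Parseval's formula. Choose $a_j\in\SU_2$ with
$\theta(a_j)=\alpha_j$, and define the class function
\[
\Phi_j(u)=\int_{\SU_2}\Phi(uwa_jw^{-1})\,dw
=\sum_{n\geq0}c_n\frac{s_n(a_j)}{n+1}\,s_n(u).
\]
By the triangle inequality, $\Phi_j(u)=0$ unless
$|\theta(u)-\alpha_j|\leq\delta$. The constant coefficient of $\Phi_j$
is $v$, and its $n$-th coefficient has modulus at most $c_n$.

We multiply these absolutely convergent expansions and
apply~\eqref{eq-indep} to each non-constant term. This gives
\[
\sum_{b\in B}\prod_{j=1}^g\Phi_j(\theta_j(b))
\geq|B|\,v^g-2\sqrt q\,(1-v^g)\geq qv^g-2\sqrt q,
\]
since $|B|+2\sqrt q\geq q$. The right side is positive
by~\eqref{eq-volume}. So there is some $b\in B$ with
$|\theta_j(b)-\alpha_j|\leq\delta$ for all $j$. This proves
Corollary~\ref{cor-angles}, and with it Theorem~\ref{th-main}.

\section{Proof of Theorem~\ref{th-large}}\label{sec-large}

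The function $t\mapsto t\log(30g/t)$ is increasing for $0<t\leq g$.
So~\eqref{eq-r} implies that $240g\leq\sqrt q$. In particular,
Theorem~\ref{th-indep} applies and $|B|\geq q/2$. Put
\[
S(b)=2\cos\theta_1(b)+\cdots+2\cos\theta_g(b).
\]
This is the value of the character of a $2g$-dimensional
representation of $\SU_2^g$. We decompose the $\kappa$-th tensor power
of that representation into irreducibles, and apply~\eqref{eq-indep}
to the non-trivial ones. Their dimensions add up to at most
$(2g)^\kappa$, so
\begin{equation}\label{eq-moments}
\Bigl|\frac1{|B|}\sum_{b\in B}S(b)^\kappa-\mu_\kappa(g)\Bigr|
\leq\frac{4(2g)^\kappa}{\sqrt q},\qquad
\mu_\kappa(g)=\mathbb{E}\bigl((Y_1+\cdots+Y_g)^\kappa\bigr),
\end{equation}
where the $Y_j$ are the traces of independent Haar-distributed
elements of $\SU_2$.

The $Y_j$ are symmetric with variance $1$. In the expansion of
$\mu_{2r}(g)$, every term is therefore non-negative, and the terms in
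which $r$ distinct indices occur twice each are equal to $1$. Hence
\[
\mu_{2r}(g)\geq 1\cdot3\cdots(2r-1)\cdot g(g-1)\cdots(g-r+1)
\geq r!\,(g!)^{r/g}\geq\Bigl(\frac{rg}{e^2}\Bigr)^r.
\]
On the other hand, $4e^2<30$ and~\eqref{eq-r} give
\[
\frac{4(2g)^{2r}}{\sqrt q}
=\frac4{\sqrt q}\Bigl(\frac{4e^2g}r\Bigr)^r\Bigl(\frac{rg}{e^2}\Bigr)^r
\leq\frac12\Bigl(\frac{rg}{e^2}\Bigr)^r.
\]
By~\eqref{eq-moments} with $\kappa=2r$, some $b\in B$ satisfies
\[
|S(b)|\geq 2^{-1/(2r)}\,\frac{\sqrt{rg}}e\geq\frac{\sqrt{rg}}4.
\]
The curve $C_b$ and its quadratic twist have $q+1-S(b)\sqrt q$ and
$q+1+S(b)\sqrt q$ points respectively, and the theorem follows.

\section{Proof of Corollaries~\ref{cor-large} and~\ref{cor-clt}}

We start with Corollary~\ref{cor-large}. Write $L=\log q$. If $g\leq
L$, put $\rho=g/100$. If $g>L$, put $w=\log(2g/L)\geq\log2$ and
$\rho=L/(100w)$. In both cases $\rho\leq g$ and $\rho
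g=\Lambda(g,q)^2/100$. We take $r=\max(1,\lfloor\rho\rfloor)$, so that
$r\geq\rho/2$, and we check~\eqref{eq-r}.

If $r=1$, this is the assumption $240g\leq\sqrt q$. Otherwise
$r\leq\rho$, so $r\log(30g/r)\leq\rho\log(30g/\rho)$. When $g\leq L$,
the right side is $(g/100)\log3000\leq L/4$. When $g>L$, it is
\[
\frac{L}{100w}\bigl(\log1500+\log w+w\bigr)
\leq\frac L{100}\Bigl(\frac{\log1500}{\log2}+2\Bigr)\leq\frac L4.
\]
Since $q\geq480^2>8^4$, we have $q^{1/4}\leq\sqrt q/8$,
and~\eqref{eq-r} holds. Theorem~\ref{th-large} then provides a
hyperelliptic curve $C$ with
\[
|C(\Fq)|-q-1\geq\frac14\sqrt{\frac{\rho gq}2}
\geq\frac1{60}\Lambda(g,q)\sqrt q.
\]
If $q$ is odd, $C$ has an equation $z^2=F(x)$, where $F$ is a non-zero
constant multiple of $A-bD^2$, and the left side is $\sum_x\eta(F(x))$.
This proves Corollary~\ref{cor-large}.

Under the hypotheses of Corollary~\ref{cor-clt}, the error term
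in~\eqref{eq-moments} tends to $0$ for each fixed $\kappa$. The $Y_j$
are bounded, independent and identically distributed, with mean $0$
and variance $1$, so $g^{-\kappa/2}\mu_\kappa(g)$ tends to the
$\kappa$-th moment of the standard Gaussian. That law is symmetric and
is determined by its moments. Since
$(|C_b(\Fq)|-q-1)/\sqrt{gq}=-S(b)/\sqrt g$, the corollary follows.

\end{document}
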